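\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathbf{A}}\newcommand{\B}{\mathbf{B}}\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}\newcommand{\W}{\mathbf{W}}\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}\newcommand{\E}{\mathbb{E}}\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\poly}{poly}\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\gr}{gr}
\title{The Space Complexity of Adaptive Sampling on Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Adaptive sampling selects $k$ rows of an $n\times d$ matrix one at a time, each with probability proportional to the $p$-th power of its distance from the span of the earlier ones. Mahabadi, Razenshteyn, Woodruff and Zhou (STOC 2020) stated that for $p\in\{1,2\}$, one pass over a turnstile stream and $\poly(d,k,1/\eps,\log n)$ bits suffice to simulate this process to total variation distance $\eps$. We show that this statement is false: $\Omega(n)$ bits are needed already for $\eps=1/3$ and $k=d=O(\log n)$.

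We replace it with nearly matching bounds for all $p\in(0,2]$. We give a one-pass algorithm that uses $\min\{n,2^k/\eps\}^{1-1/k}\cdot\poly(k,\log n)$ bits, with no factor of $d$. We prove that the exponent $1-1/k$ is optimal for every $k$ and that the dependence on $k$ must be exponential. In particular, perfect adaptive sampling has space complexity $n^{1-1/k}$, up to $\poly(k,\log n)$ factors. With a second pass, $\poly(d,k,\log n)$ bits suffice.
\end{abstract}

\section{Introduction}
Many algorithms for column subset selection, subspace approximation and projective clustering are built on adaptive sampling~\cite{DRVW06,DV06,DV07}. Given $\A\in\R^{n\times d}$, the procedure draws indices $i_1,\ldots,i_k$, where $i_t=j$ with probability proportional to the $p$-th power of the distance from row $\A_j$ to the span of $\A_{i_1},\ldots,\A_{i_{t-1}}$. We write $\mu$ for the distribution of $(i_1,\ldots,i_k)$. For $p=2$ the procedure is also known as randomly pivoted QR or Cholesky~\cite{CETW25}.

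We study the space needed to sample from $\mu$ when $\A$ is given by a turnstile stream, that is, by additive updates to its entries. The case $k=d=1$ is $L_p$ sampling, where polylogarithmic space suffices even for \emph{perfect} sampling, meaning error $1/\poly(n)$~\cite{JW18,SWZ25,WZ26}. For general $k$, the main theorem of Mahabadi, Razenshteyn, Woodruff and Zhou~\cite[Theorem 1.2]{MRWZ20} states that total variation distance $\eps$ can be reached in one pass with $\poly(d,k,1/\eps,\log n)$ bits. Their bound for $p=2$ is $O(d^3k^6\eps^{-3}\log^6n)$. Later work gave additive-error substitutes for adaptive sampling when whole rows arrive~\cite{DP22}, and turnstile samplers for leverage scores~\cite{MO24}. We know of no later improvement or correction of the theorem itself.

\subsection{Our Contributions}
Fix $p\in(0,2]$. Throughout, $\A$ is an integer matrix of rank at least $k$. We assume that $d$, $1/\eps$, the stream length and the update sizes are at most $\poly(n)$. The notation $\tO(\cdot)$ and $\tilde\Theta(\cdot)$ hides factors $\poly(k,\log n)$.

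\begin{theorem}\label{thm:upper}
There is a one-pass turnstile algorithm whose output $(i_1,\ldots,i_k)$ is within total variation distance $\eps$ of $\mu$ and which uses
\[\tO\left(\min\{n,\,2^k/\eps\}^{1-1/k}\right)\]
bits of space. (See Section~\ref{sec:sampler}.)
\end{theorem}

Compared with the bound stated in~\cite{MRWZ20}, the factor $d^3$ disappears and the exponent of $1/\eps$ drops from $3$ to $1-1/k$. However, a factor $2^k$ appears. Our second result shows that an exponential factor is necessary and that the exponent $1-1/k$ cannot be lowered.

\begin{theorem}\label{thm:lower}
There is a constant $c=c(p)>0$ such that the following holds for $2\le k\le\min\{d,n/4\}$ and $1/n\le\eps\le1/3$. A one-pass turnstile algorithm that outputs the set $\{i_1,\ldots,i_k\}$ to within total variation distance $\eps$ must use
\[\text{(a)}\quad\Omega\big(\min\{n,2^{ck}\}\big)\text{ bits,}\qquad\text{and}\qquad\text{(b)}\quad\frac{\min\{2^k,\eps n\}^{c}}{\eps^{1-1/k}\poly(k)}\text{ bits.}\]
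(See Section~\ref{sec:lower}.)
\end{theorem}

Together the two theorems give the one-pass space complexity as
\[\tilde\Theta\Big(\eps^{-(1-1/k)}\min\{2^k,\eps n\}^{\Theta(1)}\Big)\ \text{ for }\tfrac1n\le\eps\le\tfrac13,\qquad\qquad\tilde\Theta\big(n^{1-1/k}\big)\ \text{ for }\eps\le\tfrac1n.\]
For $k=O(\log\log n)$ this is $\min\{n,1/\eps\}^{1-1/k}$ up to $\polylog(n)$ factors. We do not determine the constant hidden in the exponent $\Theta(1)$. We also optimize space only: the post-processing takes time $2^{\poly(k,\log n)}$.

\paragraph{Relation to the earlier theorem.}
Taking $k=d=\Theta(\log n)$ in Theorem~\ref{thm:lower}(a) contradicts \cite[Theorem 1.2]{MRWZ20}, for both $p=1$ and $p=2$. The gap is in the inductive step of their Lemma~3.2 (arXiv numbering). That step needs an orthonormal basis adapted to the noisy first row followed by the later sampled rows. The estimates it uses, from Claim~3.3, concern the basis adapted to the noisy first row followed by the \emph{orthogonalized} later rows. These bases differ, because the later rows have components along the first. Our lower bound does not affect the single-round samplers of~\cite{MRWZ20}. Nor does it refute the statements of their applications, although the proofs that go through adaptive sampling need repair.

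\paragraph{Two passes.}
One more pass restores polynomial space. It also gives perfect samples and exact rows.

\begin{theorem}\label{thm:two}
There is a two-pass turnstile algorithm that uses $\poly(d,k,\log n)$ bits, samples from $\mu$ to within total variation distance $1/\poly(n)$, and returns the sampled rows exactly. (See Section~\ref{sec:two}.)
\end{theorem}

\subsection{Techniques}
\paragraph{The sampler.}
A sketch returns only noisy rows. As in precision sampling~\cite{AKO11,JST11,MRWZ20}, each row gets a uniform label, and a row with a smaller label is recovered more accurately. The accuracy needed for a sampled row depends on the rows sampled after it. We control this by a potential $\Gamma$ with $\E\,\Gamma=O(2^k)$, using an analogue of the error doubling lemma of~\cite[Lemma 5.5]{CETW25}.

Tuples with $\Gamma\approx T$ have total probability $O(2^k/T)$, so it is enough to see each of them a $1/T$ fraction of the time. We therefore ask each of the $k$ labels to be smaller than usual by a factor $T^{1/k}$. The remaining factor $T^{1-1/k}$ in accuracy is paid in space. To avoid bias, we never project away from a noisy row and then sample. Instead, we compute a nonnegative and almost unbiased estimate of $\mu(\sigma)$ for every tuple $\sigma$, and we show that these estimates sum to $O(1)$. The estimates use inverse probability weights~\cite{HT52} and Taylor polynomial estimators~\cite{Gan15,WXZ25}.

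\paragraph{Lower bounds.}
We construct a matrix on which, with probability $1-o(1)$, some unsampled row has an exponentially large coefficient when expanded in the sampled rows. This coefficient magnifies one bit of the first row until that bit decides the last sample. Exponential growth is classical for deterministic pivoting~\cite{Wil61}, and the doubling bound of~\cite{CETW25} is sharp in expectation~\cite{CS26}. We need growth on almost every run, and obtain it by a recursive composition.

For the dependence on $\eps$, we make a set of $k$ rows linearly dependent exactly when $k$ hidden bits sum to one. We then use a greedy entropy argument in the style of~\cite{IMR14}. The exponent $1-1/k$ has the same birthday origin as in hidden hypermatching~\cite{VY11} and domain sparsification~\cite{ADVY22}.

\paragraph{Paper Organization.}
Section~\ref{sec:stability} bounds the sensitivity of adaptive sampling to noise, and Section~\ref{sec:sketch} gives the sketching subroutines. Sections~\ref{sec:sampler} and~\ref{sec:two} contain the algorithms, and Section~\ref{sec:lower} contains the lower bounds.

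\subsection{Preliminaries}
All constants may depend on $p$. A probability or a relative error is \emph{negligible} if it is at most $n^{-Ck^3}$, where the constant $C$ can be made as large as we wish. We set $\delta=c_\ast/k^3$ for a small constant $c_\ast$.

For a tuple $Y=(y_1,\ldots,y_t)$ of vectors, let $\wedge Y=y_1\wedge\cdots\wedge y_t$, so that $\norm{\wedge Y}=\Vol(Y)$ is the volume of the parallelepiped they span. Put $v(Y)=\Vol(Y)^p$, with $v(\emptyset)=1$. Relative to a matrix $\B$ with rows $\B_j$, define
\[F(Y)=\sum_jv(Y,\B_j),\qquad F_2(Y)=\sum_{j,l}v(Y,\B_j,\B_l),\qquad\Lambda_r(Y)=\frac{F(Y\setminus y_r)}{v(Y)}.\]
A tuple of indices $\sigma=(i_1,\ldots,i_t)$ stands for the corresponding rows of $\A$, with $\B=\A$. We call $\sigma$ \emph{independent} if $v(\sigma)>0$. In that case we write
\[\pi_r=\frac{v(\sigma_{\le r})}{F(\sigma_{<r})},\qquad\Lambda_{r,t'}=\Lambda_r(\sigma_{\le t'})\quad(r\le t'\le t),\]
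and call the array $(\Lambda_{r,t'})$ the \emph{profile} of $\sigma$. Note that $\Lambda_{r,r}=1/\pi_r$, and that $\mu(\sigma)=\prod_r\pi_r$ when $t=k$.

\section{Stability of Adaptive Sampling}\label{sec:stability}
\begin{lemma}\label{lem:geom}
For every tuple $U$ and all vectors $x,y$,
\[F_2(U)\,v(U,x)\le2F(U)F(U,x),\qquad F_2(U)\,v(U,x,y)\le4F(U,x)F(U,y).\]
\end{lemma}
\begin{proof}
We may assume that the left side is nonzero. Projecting away from $U$ divides both sides by $v(U)^2$, so we may take $U=\emptyset$. Now $v(x,y)=\norm x^p\norm y^p\varphi(x,y)^p$, where $\varphi$ is the sine of the angle. It equals $\norm{\Pi_x-\Pi_y}_F/\sqrt2$, where $\Pi_x$ projects onto the line through $x$, so $\varphi$ is a Euclidean distance.

Let $b,b'$ be independent rows of $\B$, drawn with probability proportional to $\norm{\B_j}^p$. The first claim says that $\E\varphi(b,b')^p\le2\E\varphi(b,x)^p$. This follows from Schoenberg's theorem~\cite{Sch38} that $\norm z^p+\norm{z'}^p-\norm{z-z'}^p$ is a positive semidefinite kernel on Euclidean space for $0<p\le2$. For the second claim, Ptolemy's inequality gives
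\[\varphi(b,b')^p\varphi(x,y)^p\le2\varphi(b,x)^p\varphi(b',y)^p+2\varphi(b,y)^p\varphi(b',x)^p,\]
and we take expectations.
\end{proof}

\begin{lemma}\label{lem:double}
Under adaptive sampling, $\E[\Lambda_{r,t+1}\mid\sigma_{\le t}]\le2\Lambda_{r,t}$ for $r\le t<k$.
\end{lemma}
\begin{proof}
Let $S=\sigma_{\le t}$ and $U=S\setminus i_r$. By Lemma~\ref{lem:geom}, the expectation is
\[\sum_{j:\,v(S,j)>0}\frac{v(S,j)}{F(S)}\cdot\frac{F(U,j)}{v(S,j)}\le\frac{F_2(U)}{F(S)}\le\frac{2F(U)}{v(S)}.\qedhere\]
\end{proof}

We summarize the profile in one nondecreasing potential. Let $\Gamma_0=1$ and
\[Z_t=\sum_{r<t}\Gamma_r\pi_r\Lambda_{r,t},\qquad\Gamma_t=\Gamma_{t-1}+\frac{Z_t}k,\qquad g_t=\frac{\Gamma_t}{\Gamma_{t-1}},\qquad\rho_t=\pi_tg_t.\]

\begin{lemma}\label{lem:potential}
For independent tuples the following hold.
\begin{enumerate}
\item[(a)] $\Lambda_{r,t}\le k\Gamma_t/\rho_r$ for $r\le t$.
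\item[(b)] For every prefix $\sigma_{<t}$, we have $\sum_j\rho_t(\sigma_{<t},j)\le5$.
\item[(c)] $\E_\mu\Gamma_k\le4\cdot2^k$.
\item[(d)] The numbers $\Gamma_t,g_t,\rho_t$ are functions of the profile and lie between $n^{-O(k^2)}$ and $n^{O(k^2)}$. If each entry of the profile changes by a factor of at most $e^{\gamma}$, they change by a factor of at most $e^{O(k\gamma)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\Gamma_r\pi_r\Lambda_{r,t}\le k\Gamma_t$ and $g_r\le\Gamma_r$. Lemma~\ref{lem:double} gives
\[\E[Z_{t+1}\mid\sigma_{\le t}]\le2(Z_t+\Gamma_t)\le2(k+1)\Gamma_t.\]
Hence $\E[g_{t+1}\mid\sigma_{\le t}]\le5$, which with $g_1=1$ proves (b). It also gives $\E[Z_{t+1}+2\Gamma_{t+1}]\le2(1+\frac2k)\E[Z_t+2\Gamma_t]$. Since $Z_1+2\Gamma_1=2$, we get $2\E\Gamma_k\le e^22^k$, proving (c). Part (d) follows by induction on $t$, since integrality gives $1\le\Lambda_{r,t}\le n^{O(k)}$.
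\end{proof}

We next show that $\Lambda_r$ measures the accuracy needed for row $r$. On the row space of $\B$, define the norm
\[\norm e_*=\sup\{|\langle e,q\rangle|:\norm{\B q}_p\le1\}.\]
Call $e$ \emph{$\eta$-small} if $\norm e_*^p\le\eta$. If $e$ is $\eta$-small and $\Psi$ is any linear map into a Euclidean space, then
\begin{equation}\label{eq:small}
\norm{\Psi e}^p\le\eta\sum_j\norm{\Psi\B_j}^p.
\end{equation}
To see this, average $|\langle e,q\rangle|^p\le\eta\norm{\B q}_p^p$ over $q=\Psi^\top\xi$ with $\xi$ standard Gaussian.

\begin{lemma}\label{lem:perturb}
Let $Y$ consist of at most $k$ linearly independent vectors. Let $y_r'=y_r+e_r$, where $e_r$ is $\eta_r$-small and $\eta_r\Lambda_r(Y)\le2\delta^2$. Then $\norm{\wedge Y'-\wedge Y}\le O(k\delta)\norm{\wedge Y}$, and $\Lambda_r(Y')=(1\pm O(k\delta))\Lambda_r(Y)$ for all $r$.
\end{lemma}
\begin{proof}
First change only $y_r$, assuming $\eta_r\Lambda_r(Y)\le4\delta^2$. By \eqref{eq:small}, the $p$-th power of the norm of the change in $\wedge Y$ is at most $\eta_rF(Y\setminus y_r)\le4\delta^2v(Y)$. As $p\le2$, the relative change is $O(\delta)$.

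The number $F(Y\setminus y_r)$ does not change. For $r'\ne r$, let $U=Y\setminus\{y_r,y_{r'}\}$. By \eqref{eq:small} and Lemma~\ref{lem:geom},
\[\sum_jv(U,e_r,\B_j)\le\eta_rF_2(U)\le4\eta_r\Lambda_r(Y)F(Y\setminus y_{r'})\le16\delta^2F(Y\setminus y_{r'}).\]
So $F(Y\setminus y_{r'})$ changes by a factor $1\pm O(\delta)$, by Minkowski's inequality if $p\ge1$ and by subadditivity of $x^p$ otherwise. Thus every $\Lambda_{r'}$ changes by a factor $1\pm O(\delta)$. Now change the vectors one at a time. Since $k\delta$ is small, the assumption $\eta_r\Lambda_r\le4\delta^2$ holds at every step.
\end{proof}

\section{Sketching Subroutines}\label{sec:sketch}
\subsection{Dimensionality Reduction and Norm Estimation}
A \emph{view} consists of a standard Gaussian matrix $\G\in\R^{d\times m}$, the implicit matrix $\B=\A\G$, and a \emph{norm sketch} of $\B$. The norm sketch is a list of vectors $\xi^\top\B$, where each $\xi\in\R^n$ has independent symmetric $p$-stable entries~\cite{Ind06}.

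\begin{lemma}\label{lem:view}
With $m=\tO(1)$ and a norm sketch of $\poly(m,k,\log n)$ vectors, a view is \emph{good} except with negligible probability, meaning:
\begin{enumerate}
\item[(a)] $v(\B_\tau)=(1\pm\delta)c_tv(\tau)$ for all tuples $\tau$ of $t\le k$ indices, where $c_t$ depends only on $m,t,p$.
\item[(b)] The norm sketch gives $(1\pm\delta)$-approximations of $\norm{\B q}_p^p$ for all $q$, and of $F(Y)$ relative to $\B$ for all $Y$.
\end{enumerate}
Conditioned on the view being good, $\E\,v(\B_\tau)=c_tv(\tau)$ up to negligible relative error.
\end{lemma}
\begin{proof}
For independent $\tau$, the ratio $\Vol(\B_\tau)^2/\Vol(\A_\tau)^2$ is a product of independent variables $\chi^2_m,\ldots,\chi^2_{m-t+1}$. Let $c_t$ be its moment of order $p/2$. Part (a) follows from $\chi^2$ concentration and a union bound. The last claim follows from Cauchy--Schwarz.

For (b), $\xi^\top\B q$ is distributed as $\norm{\B q}_p$ times a $p$-stable variable. The slabs $\{y:|\langle y,q\rangle|\le x\}$ have VC dimension $O(m)$. By~\cite{VC71}, $\poly(m,1/\delta,\log(1/\gamma))$ samples estimate the probabilities of all slabs to within a small multiple of $\delta$, except with probability $\gamma$. So the rescaled median of $|\xi^\top\B q|^p$ is accurate for all $q$. Finally, $F(Y)$ is a fixed multiple of $v(Y)\,\E\norm{\B q}_p^p$, where $q$ is standard Gaussian on $Y^\perp$.
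\end{proof}

In a good view, the profile of each tuple in $\B$ agrees with its profile in $\A$ up to $1\pm3\delta$.

\subsection{Noisy Rows}
A \emph{sample of rate $\beta$} contains each index of $[n]$ independently with probability $\beta$. Given a space parameter $s\ge1$, let
\[\eta(\beta)=\beta/s\ \text{ if }\beta>s/n,\qquad\eta(\beta)=0\ \text{ otherwise.}\]

\begin{lemma}\label{lem:rows}
Fix $\B\in\R^{n\times m}$ with an accurate norm sketch, and let $R$ be a sample of rate $\beta$. There is a linear \emph{row sketch} of $s\cdot\poly(m,k,\log n)$ numbers, and there are random vectors $e_i$ defined for \emph{all} $i\in[n]$, such that:
\begin{enumerate}
\item[(a)] For $i\in R$, the sketch returns $\B_i+e_i$.
\item[(b)] $e_i$ is a function of $R\setminus\{i\}$ and the coins of the sketch. Given $R$, it is symmetric about $0$.
\item[(c)] Except with negligible probability, every $e_i$ is $\eta(\beta)$-small.
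\end{enumerate}
Moreover, $\sum_j\norm{\B_j}_*^p\le m^2$.
\end{lemma}
\begin{proof}
Among bases $(q_a)$ of the row space with $\norm{\B q_a}_p=1$, choose one of maximum volume. By Cramer's rule, every $q$ in the row space with $\norm{\B q}_p\le1$ has coefficients in $[-1,1]$. So the Euclidean norm $|e|=(\sum_a\langle e,q_a\rangle^2)^{1/2}$ satisfies $\norm e_*\le\sqrt m\,|e|$. Since $p\le2$, it also satisfies $\sum_j|\B_j|^p\le m$. This gives the last claim.

We use CountSketch~\cite{CCF04}. In each of $\tO(1)$ independent repetitions, hash the rows in $R$ with random signs into $s\cdot\poly(m,k,\log n)$ buckets. The error for $i$ is the signed sum of the rows of $R\setminus\{i\}$ in the bucket of $i$, times the sign of $i$. The norm sketch approximates $\norm\cdot_*$ within a factor of $2$. Return the repetition whose median approximate distance to all repetitions is smallest, breaking ties by index. This choice depends only on differences of errors, and it is unchanged when all errors are negated. This proves (a) and (b).

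Suppose $\beta>s/n$. Let $\eta'=\eta(\beta)(9\sqrt m)^{-p}$ and $x_j=\min\{1,|\B_j|^p/\eta'\}$. By a Chernoff bound, $\sum_{j\in R}x_j\le s\cdot\poly(m,k,\log n)$ except with negligible probability. With enough buckets, the expected sum of $x_j$ over the other rows in the bucket of $i$ is then at most $1/10$. Over the signs, $\E|\sum\pm\B_j|^p\le\sum|\B_j|^p$. So by Markov's inequality, the error $e$ of one repetition has $|e|^p>\eta'$ with probability at most $1/10$. Except with negligible probability, two thirds of the repetitions thus have $\norm e_*\le\eta(\beta)^{1/p}/9$. The triangle inequality then gives (c).

If $\beta\le s/n$, then $|R|=\tO(s)$ except with negligible probability. In that case two thirds of the repetitions have error zero, again except with negligible probability, and $e_i=0$.
\end{proof}

\paragraph{Convention.}
In the analysis we condition each view on being good, and we replace each $e_i$ that is not $\eta(\beta)$-small by zero. This preserves Lemma~\ref{lem:rows}(b) and the independence of different sketches. It changes the execution with negligible probability.

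\subsection{Unbiased Estimates of Powers and Volumes}
\begin{lemma}\label{lem:power}
Let $X_0,\ldots,X_l$ be independent, with mean $y>0$ and values in $(1\pm\gamma)y$, where $\gamma\le1/10$. For $|\alpha|\le1$, the estimator
\[X_0^\alpha\sum_{i=0}^l\binom\alpha i\prod_{a=1}^i\left(\frac{X_a}{X_0}-1\right)\]
always lies in $(1\pm O(\gamma))y^\alpha$, and its mean is $(1\pm2^{-l})y^\alpha$.
\end{lemma}
\begin{proof}
We have $|\binom\alpha i|\le1$ and $|X_a/X_0-1|\le3\gamma$. Given $X_0$, the mean is the binomial series of $X_0^\alpha(1+(y/X_0-1))^\alpha=y^\alpha$, cut off after degree $l$.
\end{proof}

\begin{lemma}\label{lem:volume}
Let $\tau=(i_1,\ldots,i_t)$ be independent. Suppose that $i_r$ lies in a sample $R_r$ of rate $\beta_r$, where $\eta(\beta_r)\Lambda_{r,t}\le\delta^2$. A fresh view and $\tO(1)$ fresh row sketches of each $R_r$ give an estimate $\hat v(\tau)=(1\pm O(k\delta))v(\tau)$. Given the samples, its mean is $v(\tau)$ up to negligible relative error.
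\end{lemma}
\begin{proof}
Let $Y,Y'$ be noisy copies of $\B_\tau$, with each row taken from its own sketch. Given the view and the samples, the errors are independent and have mean zero. By multilinearity, $\langle\wedge Y,\wedge Y'\rangle=\det(YY'^\top)$ has mean $\Vol(\B_\tau)^2$. By Lemma~\ref{lem:perturb}, it is always within $1\pm O(k\delta)$ of this mean. Apply Lemma~\ref{lem:power} with $\alpha=p/2$ to independent copies, divide by $c_t$, and use Lemma~\ref{lem:view}.
\end{proof}

\section{One-Pass Adaptive Sampling}\label{sec:sampler}
\paragraph{High level idea.}
We would like to keep a tuple $\tau$ when its labels fall below certain targets $\theta_r(\tau)$, and to weight it by $\prod_r1/\theta_r(\tau)$. The targets depend on the true rows, which we do not know. We first show how to replace them by nearby thresholds that are independent of the tuple's own labels. This keeps the weight exactly unbiased.

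\subsection{Selecting Tuples}
Let $a=1+1/k$, and let $\Theta=\{a^{-l}:0\le l\le\tO(1)\}$ be a grid of rates that extends down to a negligible value. For each $r\le t$, let $R_r$ be a sample of rate $\beta_r$, and let $u_{r,j}$ be fresh uniform labels in $[0,1]$. A \emph{gate} consists of one view and, for each $r$ and each $\vartheta\in\Theta$, a row sketch of $\{j\in R_r:u_{r,j}\le\vartheta\}$.

A gate has a cutoff $\Delta$ and targets $\theta_r(\tau)\in[n^{-O(k^2)},1]$, which are known functions of the profile. We require that the targets change by a factor of at most $a$ when the profile changes by $1\pm O(k\delta)$. By Lemma~\ref{lem:potential}(d) and the choice of $\delta$, all targets used below meet these requirements.

\begin{lemma}\label{lem:gate}
Let $\tau=(i_1,\ldots,i_t)$ with $i_r\in R_r$. Call $\tau$ \emph{regular} if it is independent and $\Gamma_t\le\Delta$. Assume that if $\tau$ is regular, then
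\begin{equation}\label{eq:enough}
\eta(\beta_r\theta_r)\,\Lambda_{r,t'}\le\delta^2/4\qquad\text{for all }r\le t'\le t.
\end{equation}
Then the gate yields a weight $H(\tau)\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] If $H(\tau)>0$, then $\tau$ is independent and $\Gamma_t\le2\Delta$. In this case the gate also returns rates $\theta_r^*\in\Theta$ with $u_{r,i_r}\le\theta^*_r\le\theta_r$ and $\eta(\beta_r\theta_r^*)\Lambda_{r,t'}\le\delta^2$ for all $r\le t'\le t$.
\item[(b)] For independent $\tau$, we have $H(\tau)\le e^{10}\prod_r\one[u_{r,i_r}\le\theta_r]/\theta_r$.
\item[(c)] Given the samples $R_r$, we have $\E H(\tau)\le1$, with equality if $\tau$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\vartheta\in\Theta^t$, let $Y(\vartheta)$ consist of the vectors $\B_{i_r}+e_{i_r}$ from the sketches at rates $\vartheta_r$. By Lemma~\ref{lem:rows}(b), $Y(\vartheta)$ is always defined and does not depend on the labels $u_{r,i_r}$. The algorithm can compute it when $\vartheta$ is \emph{visible}, meaning that $u_{r,i_r}\le\vartheta_r$ for all $r$.

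Using the norm sketch, estimate the profile of $Y(\vartheta)$ by $\hat\Lambda$, and compute $\hat\Gamma_t$ and $\hat\theta_r$ from $\hat\Lambda$. Call $\vartheta$ \emph{tight} if $Y(\vartheta)$ is linearly independent and, for all $r\le t'\le t$,
\[\eta(\beta_r\vartheta_r)\hat\Lambda_{r,t'}\le\delta^2/2,\qquad\hat\Gamma_t\le\tfrac32\Delta,\qquad a^{-4}\hat\theta_r\le\vartheta_r\le a^{-1}\hat\theta_r.\]
Suppose $\vartheta$ is tight. Apply Lemma~\ref{lem:perturb} to each prefix of $Y(\vartheta)$, with the true rows as the perturbed vectors. It shows that $\tau$ is independent and that $\hat\Lambda$ is within $1\pm O(k\delta)$ of its profile. Hence $\Gamma_t\le2\Delta$, $\eta(\beta_r\vartheta_r)\Lambda_{r,t'}\le\delta^2$, and
\begin{equation}\label{eq:box}
a^{-5}\theta_r\le\vartheta_r\le\theta_r.
\end{equation}
Conversely, if $\tau$ is regular, then \eqref{eq:enough} and Lemma~\ref{lem:perturb} show that a grid vector with $\vartheta_r\in[a^{-3}\theta_r,a^{-2}\theta_r]$ is tight.

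If no vector is tight, let $H=0$. Otherwise let $\vartheta^0$ be the lexicographically first tight vector, and put
\[\theta^*=a^{-5}\vartheta^0,\qquad H=\one[\theta^*\text{ is visible}]\Big/\prod_r\theta^*_r.\]
Since $\theta^*$ does not depend on the labels $u_{r,i_r}$, part (c) holds. Parts (a) and (b) follow from the previous paragraph and $a^{10k}\le e^{10}$.

To compute $H$, find the first \emph{visible} tight vector $\vartheta$ and check that $a^{-5}\vartheta$ is visible. If the check succeeds, then all tight vectors are visible by \eqref{eq:box}, so $\vartheta=\vartheta^0$. If $\theta^*$ is visible, then again all tight vectors are visible, and the check succeeds. So the check succeeds exactly when $H>0$.
\end{proof}

\subsection{Algorithm Description}
Choose $l_0=\tO(1)$ so that $2^{-l_0}$ is negligible, and set
\[K=5kl_0,\qquad\Delta=16\cdot2^k/\eps,\qquad\Delta'=100k\Delta,\qquad s=5kK\delta^{-2}\min\{n,\Delta'\}^{1-1/k}.\]

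\begin{algorithm}[htb]
\caption{One trial of the adaptive sampler}\label{alg:main}
\textbf{Streaming stage.} Maintain the sketches used below, for every choice of rates from $\Theta$.

\textbf{Post-processing stage.} For each $\sigma=(i_1,\ldots,i_k)\in[n]^k$, compute a weight $\omega(\sigma)$:
\begin{enumerate}
\item Apply the \emph{outer gate}, which has $R_r=[n]$, labels $u_{r,j}$, cutoff $\Delta$, and targets
\[\theta_r(\sigma)=\min\{1,K\rho_r\Gamma_k^{-1/k}\}.\]
If $H(\sigma)=0$, set $\omega(\sigma)=0$. Otherwise let $\beta_r=\theta_r^*$ and $S_r=\{j:u_{r,j}\le\beta_r\}$, and continue.
\item For each $t\le k$, compute $\hat v(\sigma_{\le t})$ from $S_1,\ldots,S_t$ by Lemma~\ref{lem:volume}.
\item For each $t\le k$, estimate $1/F(\sigma_{<t})$ as follows. Apply an \emph{inner gate} with samples $S_1,\ldots,S_{t-1},[n]$ and cutoff $\Delta'$ to each tuple $\tau_j=(\sigma_{<t},j)$. Its targets are
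\[g_t(\tau_j)^{-1/k}\ \text{ for }r<t,\qquad\tfrac15\rho_t(\tau_j)\,g_t(\tau_j)^{-1/k}\ \text{ for }r=t.\]
Let $H'$ be its weights, and let $\hat F=\sum_jH'(\tau_j)\hat v(\tau_j)$, where $\hat v(\tau_j)$ is computed at the rates the gate returns. Average $\tO(1)$ independent copies of $\hat F$. Apply Lemma~\ref{lem:power} with $\alpha=-1$ to $l_0+1$ independent averages, obtaining $Q_t$.
\item Set $\omega(\sigma)=H(\sigma)\prod_{t\le k}\hat v(\sigma_{\le t})\,Q_t$.
\end{enumerate}
Output $\sigma$ with probability $\omega(\sigma)/C_1$, for a large constant $C_1$. Output FAIL with the remaining probability, or if these numbers are not valid probabilities.
\end{algorithm}

Algorithm~\ref{alg:main} describes one trial. For a given $\sigma$, different steps, values of $t$ and copies use independent randomness, apart from the shared outer labels. The same sketches serve all $\sigma$ and all $j$. Each sketched sample is specified by at most two rates from $\Theta$. So a trial maintains $\tO(1)$ sketches of $\tO(s)$ numbers each. We run $O(\log n)$ independent trials and return the first output other than FAIL.

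\subsection{Analysis}
\begin{lemma}\label{lem:enough}
All gates in Algorithm~\ref{alg:main} satisfy \eqref{eq:enough}.
\end{lemma}
\begin{proof}
Suppose that $\Gamma\le\Delta'$, $\rho\le5$, $\beta\le K\rho\Gamma^{-1/k}$ and $\Lambda\le k\Gamma/\rho$. We claim that $\eta(\beta)\Lambda\le\delta^2/4$. If $\Gamma\le n$, the product is at most $kK\Gamma^{1-1/k}/s\le\delta^2/5$. Otherwise $\Delta'>n$ and $\beta\le5Kn^{-1/k}\le s/n$, so $\eta(\beta)=0$.

For the outer gate, apply the claim with $\Gamma=\Gamma_k$ and $\rho=\rho_r$, using Lemma~\ref{lem:potential}(a,b). For an inner gate and $r<t$, the combined rate is at most
\[K\rho_r\Gamma_{t-1}^{-1/k}g_t(\tau_j)^{-1/k}=K\rho_r\Gamma_t(\tau_j)^{-1/k},\]
so we take $\Gamma=\Gamma_t(\tau_j)$. For $r=t$ we have $\Lambda_{t,t}=g_t/\rho_t$, and we take $\Gamma=g_t(\tau_j)$.
\end{proof}

\begin{lemma}\label{lem:normalizer}
Condition on the outer gate and its labels, and suppose $H(\sigma)>0$. Let $F=F(\sigma_{<t})$ and $\bar F=\E\hat F$. Up to negligible relative error,
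\[\left(1-\frac{\Gamma_k(\sigma)}{20k\Delta}\right)F\le\bar F\le F.\]
After a modification on an event of negligible probability, $Q_t=(1\pm O(\delta))/\bar F$, and $\E Q_t=1/\bar F$ up to negligible relative error.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:volume} and~\ref{lem:gate}, the term for $j$ has mean at most $v(\tau_j)=\pi_t(\tau_j)F$, with equality when $\Gamma_t(\tau_j)\le\Delta'$. By Lemma~\ref{lem:potential}(b) and Markov's inequality, the other $j$ have total $\pi_t$-mass at most $5\Gamma_{t-1}/\Delta'\le\Gamma_k(\sigma)/(20k\Delta)$. This proves the first claim. Since $\Gamma_k(\sigma)\le2\Delta$, we get $\bar F\ge(1-\frac1{9k})F$.

Let $u'$ denote the inner labels. By Lemma~\ref{lem:gate}(b), the term for $j$ is at most
\[O(F)\,\frac{\pi_tg_t^{t/k}}{\rho_t}\,\one[u'_{t,j}\le\rho_t/5]\le O(F)\,\one[u'_{t,j}\le\rho_t(\tau_j)/5].\]
These indicators are independent, and their means sum to at most $1$. So $0\le\hat F\le O(nF)$ always, and $\hat F\le\tO(F)$ except with negligible probability. By Hoeffding's inequality, each average is $(1\pm\delta)\bar F$ except with negligible probability. Conditioning each average on this event changes its mean negligibly, and Lemma~\ref{lem:power} applies.
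\end{proof}

Let $\omega^0(\sigma)=\mu(\sigma)\prod_r\one[u_{r,i_r}\le\theta_r(\sigma)]/\theta_r(\sigma)$, with $\omega^0(\sigma)=0$ if $\sigma$ is not independent. By Lemmas~\ref{lem:volume}, \ref{lem:gate} and~\ref{lem:normalizer}, after the modifications above,
\begin{equation}\label{eq:weights}
0\le\omega(\sigma)\le C_0\,\omega^0(\sigma),\qquad|\E\omega(\sigma)-\mu(\sigma)|\le\mu(\sigma)\frac{\Gamma_k(\sigma)}\Delta+\text{negligible},
\end{equation}
for a constant $C_0$. For the second bound, note that up to negligible error $\E\omega(\sigma)$ lies between $\mu(\sigma)\E H(\sigma)$ and $\mu(\sigma)(1+\Gamma_k/\Delta)$, and that $\E H(\sigma)=1$ unless $\Gamma_k>\Delta$. It remains to bound the total weight. This is where the exponent $1/k$ in the outer targets is used.

\begin{lemma}\label{lem:total}
Let $\Omega_0=\sum_\sigma\omega^0(\sigma)$. Then $\E\,\Omega_0^{l_0}\le e^{l_0}$, and hence $\Pr[\Omega_0>6]\le2^{-l_0}$.
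\end{lemma}
\begin{proof}
Fix tuples $\sigma^1,\ldots,\sigma^l$ with $l<l_0$, and let $D_r$ be the set of their $r$-th indices. Condition on the labels $u_{r,j}$ with $j\in D_r$, which determine $\omega^0(\sigma^1),\ldots,\omega^0(\sigma^l)$. The conditional mean of $\Omega_0$ is at most
\[\sum_\sigma\mu(\sigma)\prod_{r=1}^k\left(1+\one[i_r\in D_r]\frac{\Gamma_k^{1/k}}{K\rho_r}\right).\]
Expand the product over sets $J\subseteq[k]$, and fix the indices $i_r\in D_r$ for $r\in J$. Since $\Gamma_k=\prod_rg_r$ and $g_r\ge1$,
\[\mu(\sigma)\prod_{r\in J}\frac{\Gamma_k^{1/k}}{\pi_rg_r}\le\prod_{r\notin J}\pi_rg_r^{|J|/k}.\]
Sum over the free indices, from last to first. By Lemma~\ref{lem:potential}(b) and Jensen's inequality, each contributes a factor of at most $5^{|J|/k}$. So the sum is at most $5^{|J|}$, and the conditional mean is at most $(1+5l/K)^k\le e$. Thus $\E\Omega_0^{l+1}\le e\,\E\Omega_0^l$. The tail bound is Markov's inequality.
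\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $C_1=6C_0$. By \eqref{eq:weights} and Lemma~\ref{lem:total}, the weights define valid probabilities except on a negligible event. Since $\omega^0\le n^{O(k^3)}$, a trial outputs $\sigma$ with probability $\E\omega(\sigma)/C_1$, up to a negligible amount. By \eqref{eq:weights} and Lemma~\ref{lem:potential}(c), $\sum_\sigma|\E\omega(\sigma)-\mu(\sigma)|\le\eps/3$. So a trial succeeds with constant probability, and given success its output is within $\eps/2$ of $\mu$. All trials fail with probability at most $\eps/2$. The sketches hold $\tO(s)$ numbers. We now check that $\tO(s)$ bits suffice, including the randomness.

\emph{Precision.} Truncate and round the Gaussian variables, stable variables and labels to $\tO(1)$ bits. Zero volumes stay zero and nonzero volumes in $\A$ are at least $1$, so each $v(\B_\tau)$ changes by a negligible relative amount. Each stable measurement changes by a negligible multiple of $\norm{\B q}_p$, and each sampling rate changes by a negligible relative amount. The Gaussian integral for $F(Y)$ and the supremum for $\norm\cdot_*$ are needed only to relative error $O(\delta)$. They can be evaluated in $\tO(1)$ additional bits by exhaustive search over a fine grid. The weights $\omega(\sigma)$ are computed one at a time.

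\emph{Generation of random variables.} Nisan's generator~\cite{Nis92} has a seed of $O(S\log n)$ bits and fools, with error $2^{-S}$, every program with $S\ge\log n$ bits of memory that reads $\poly(n)$ random blocks of $S$ bits once. After enlarging $S$ by a constant factor, it also fools programs that read the blocks twice in the same order. To see this, sum over the state between the two reads and simulate both reads at once.

Each row owns $\tO(1)$ random bits: its labels, hash values, signs and stable variables. The proof above uses only three statistics. These are the probability that $0\le\omega(\sigma)\le C_0\omega^0(\sigma)$, the mean of $\omega(\sigma)$ clipped to this range, and the terms in the expansion of $\E\Omega_0^{l_0}$. With $\A$, the Gaussian matrices and the relevant tuples hardwired, each is computed by a program with $\tO(s)$ bits that reads the row randomness twice. The first read builds the sketches and stores the bits of the rows in the tuples. The second read computes the sums $\hat F$. So a seed of $\tO(s)$ bits can replace the row randomness. Given that seed, the sketches are sums over the columns of $\A$, and post-processing does not use the Gaussian matrices again. As in~\cite{Ind06}, a second seed of $\tO(s)$ bits replaces them.
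\end{proof}

\section{Adaptive Sampling in Two Passes}\label{sec:two}
The first pass finds a short list that contains every row the process will select, and the second pass reads those rows. This is in the spirit of intermediate sampling~\cite{Der19} and turnstile leverage score sampling~\cite{MO24}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take uniform labels $u_{r,j}$ and exponential variables $E_{r,j}=-\ln(1-u_{r,j})$. In round $r$, select the $j$ that minimizes $E_{r,j}$ divided by the $p$-th power of the distance from $\A_j$ to the current span. This samples exactly from $\mu$. Moreover, $E_{r,i_r}/\pi_r$ is a standard exponential variable. Let $\varsigma_j=\norm{\A_j}_*^p$, with $\B=\A$. By \eqref{eq:small}, $\pi_r\le\varsigma_{i_r}$. So except with negligible probability, $u_{r,i_r}\le E_{r,i_r}\le K\varsigma_{i_r}$ for all $r$.

In the first pass, maintain a norm sketch of $\A$. For all $r$ and $\vartheta\in\Theta$, also maintain a row sketch of $\{j:u_{r,j}\le\vartheta\}$, with $s$ a large constant multiple of $K$. For each pair $(r,j)$, recover row $j$ at the least rate $\vartheta\ge u_{r,j}$. Its error is $(2u_{r,j}/s)$-small. So we can keep all pairs with $\varsigma_j\ge u_{r,j}/K$ and discard all pairs with $\varsigma_j<u_{r,j}/(CK)$, for a constant $C$. Since $\sum_j\varsigma_j\le d^2$, a Chernoff bound shows that $O(kKd^2)$ pairs are kept. In the second pass, store these rows exactly and run the $k$ rounds on them. Precision and randomness are handled as above, since for each $\sigma$ the event that the rounds select $\sigma$ can be tested in two reads of the labels.
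\end{proof}

\section{Lower Bounds}\label{sec:lower}
Let $\M\in\R^{m\times L}$ have least singular value $\sigma_{\min}(\M)\ge1$. Since $\norm{\M q}_p\ge\norm{\M q}_2\ge\norm q_2$, the $p$-th powers of the distances from the rows of $\M$ to any proper subspace sum to at least $1$. After $L$ rounds, adaptive sampling on $\M$ has selected a basis $S$. Let $\W=\M\M_S^{-1}$, and define the \emph{growth} $\gr(S)=\max_{j,r}|W_{j,r}|\ge1$. The \emph{mass} of a set of rows is the sum of the $p$-th powers of their distances to the current span.

The next lemma shows that one more round exposes the effect of $\W$ on an extra column.

\begin{lemma}\label{lem:column}
Let $z\in\R^m$ lie outside the column space of $\M$, let $Z\ge\max\{1,\norm z_\infty\}$, and let $0<\gamma\le1/2$. Let $T\ge(2^LmZ/\gamma)^C$ for a large constant $C$. Then $L+1$ rounds of adaptive sampling on $[\,T\M\ \ z\,]$ are within total variation distance $\gamma$ of the following process: draw $S$ by adaptive sampling on $\M$, and then draw $j$ with probability proportional to $|(z-\W z_S)_j|^p$.
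\end{lemma}
\begin{proof}
For sampling on $\M$, Lemma~\ref{lem:double} gives $\E\Lambda_{r,t}\le2^L\E[1/\pi_r]\le2^Lm$. So with probability at least $1-\gamma/2$, the whole profile is at most $\Lambda=2L^22^Lm/\gamma$.

Consider a prefix $U$ of length less than $L$ whose profile obeys this bound. Let $d_j$ be the distance from $\M_j$ to its span. The coefficient $x$ of row $i\in U$ in the projection of $\M_j$ onto the span satisfies $|x|^p\le v(U\setminus i,j)/v(U)\le\Lambda$. So the corresponding distance in $[\,T\M\ \ z\,]$ lies between $Td_j$ and $Td_j+Z(1+L\Lambda^{1/p})$. As $\sum_jd_j^p\ge1$, the two distributions of the next index are within $\gamma/(2L)$ of each other.

After $L$ rounds the span is the hyperplane with normal $(-\M_S^{-1}z_S/T,\,1)$. The distances to it are proportional to $|(z-\W z_S)_j|$.
\end{proof}

\subsection{Matrices with Large Growth}
Fix weights $w_1,\ldots,w_m$ and an index $h_0$, with $w_t=1$ for $t\le h_0$ and $w_t/w_{t-1}\in\{1,\frac12\}$ for $t>h_0$. For an integer $R$, the \emph{path matrix} $\PP\in\mathbb Z^{m\times(m-1)}$ has columns
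\[\lambda_t\left(\frac{\mathbf e_t}{w_t}-\frac{\mathbf e_{t-1}}{w_{t-1}}\right)\quad(2\le t\le m),\qquad\lambda_t=\begin{cases}m^{2+\lceil1/p\rceil}R^{m-h_0}&t\le h_0,\\mR^{m-t}&t>h_0.\end{cases}\]
We have $w^\top\PP=0$. Also $\sigma_{\min}(\PP)\ge1$, because $\lambda_tq_t=\sum_{j\ge t}w_j(\PP q)_j$. After $m-1$ rounds exactly one row $h$ is unselected. We call it the \emph{hole}. Its coefficients are $W_{h,j}=-w_j/w_h$.

The \emph{hole chain} starts at some $h\le h_0$. For $t=h_0+1,\ldots,m$, it moves from $h$ to $t$ with probability $w_t^p/(w_t^p+w_h^p)$, and otherwise stays at $h$.

\begin{lemma}\label{lem:path}
For every $\gamma>0$ there is an $R=R(\gamma,p)$ with the following property. Each final value of $w_h$ has probability, under adaptive sampling on $\PP$, at least $(1-\gamma)^{m-h_0+1}$ times its probability in the hole chain.
\end{lemma}
\begin{proof}
After scaling row $j$ by $w_j$, the Gram matrix of the rows is the Laplacian of a path with conductances $\lambda_t^2$. Projecting away from selected rows takes a Schur complement, which joins edges in series. So the squared distance of an unselected row $j$ is $w_j^{-2}$ times the sum of its effective conductances to the nearest unselected vertex on each side, where one exists.

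Suppose that at least two of the first $h_0$ rows remain and no later row is selected. One of them has distance at least $m^{1+1/p}R^{m-h_0}$. The later rows have mass $O(R^{-p})(mR^{m-h_0})^p$, as is seen from their norms. So with probability $1-O(R^{-p})$, the first $h_0-1$ samples are all among the first $h_0$ rows.

Next suppose that the unselected rows are $h,t,t+1,\ldots,m$, where $h<t$ and $t>h_0$. The distances of $h$ and $t$ are $\lambda_t/w_h$ and $\lambda_t/w_t$, up to factors $1\pm O(R^{-2})$. The other rows have mass $O(R^{-p})(\lambda_t/w_t)^p$. Selecting $h$ moves the hole to $t$, and selecting $t$ leaves it at $h$. Each happens with at least $1-O(R^{-p})$ times its probability in the chain.
\end{proof}

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item[(a)] For all large $\ell$, some path matrix with $\ell^2$ columns has $\gr(S)\ge2^\ell$ with probability at least $1/2$.
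\item[(b)] Let $h_0=m-L$ and $w_{h_0+t}=2^{-t}$ for $t\le L$. For suitable constants $R$ and $c_2>0$, we have $\E\,w_h^{-p}\ge2^{c_2L-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $h_0=1$, followed by $\ell$ blocks of $\ell$ rows, where block $b$ has weight $2^{-b}$. A hole in the previous block enters the current block with probability at least $1/5$ at each step. So the chain ends in the last block with probability at least $1-\ell(4/5)^\ell$, and then $|W_{h,1}|=2^\ell$. Apply Lemma~\ref{lem:path} with small $\gamma$.

For (b), let $y=w_h^{-p}$ and $y'=w_t^{-p}\ge2^py$. After step $t$ of the chain, the mean of $w_h^{-p}$ is $2yy'/(y+y')\ge2y/(1+2^{-p})$. Apply Lemma~\ref{lem:path} with $\gamma$ such that $2(1-\gamma)>1+2^{-p}$.
\end{proof}

Part (a) gives growth $2^{\sqrt L}$ with $L$ columns. We now compose copies of one such matrix to obtain growth $2^{\Omega(L)}$. We use the following fact: for a real vector $x$ and $z$ uniform in $[D]^m$,
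\begin{equation}\label{eq:anti}
\Pr\big[|\langle x,z\rangle|<\norm x_\infty/2\big]\le1/D.
\end{equation}
This holds by conditioning on all coordinates of $z$ except one where $|x_j|$ is largest. If $m>L$, then some coordinate of $z-\W z_S$, as a linear form in $z$, has a coefficient of magnitude $\gr(S)$. So $\norm{z-\W z_S}_\infty\ge\gr(S)/2$ except with probability $1/D$.

\begin{lemma}\label{lem:amplifier}
There are constants $L_0$ and $c_3>0$ with the following property. For each $L_j=2^j(L_0+1)-1$ there is an integer matrix $\M_j$ with $L_j$ columns, between $L_j+1$ and $2L_j$ rows, entries of magnitude $2^{O(L_j)}$, and $\sigma_{\min}(\M_j)\ge1$, for which $\gr(S)\ge2^{c_3L_j}$ with probability $1-O(2^{-j})$.
\end{lemma}
\begin{proof}
Let $\M_0$ be the matrix of Lemma~\ref{lem:examples}(a) for a large constant $\ell$, so $L_0=\ell^2$. Suppose $\M=\M_j$ is $m\times L$ with entries at most $E$ in magnitude. Let $D=L^C$ for a large integer $C=C(p)$. For $y,z\in[D]^m$, put
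\[\M_{j+1}=\begin{bmatrix}ED^3\,\M&0&0\\ED\,y^\top\M&ED^2&0\\0&Ez&2\M\end{bmatrix}.\]

\emph{Size and conditioning.} The entries are at most $E^2D^3$. Since $\sum_j2^{-j}\log L_j$ converges, they are $2^{O(L_{j+1})}$. Suppose $\norm{\M_{j+1}q}\le1$, and write $q=(q_1,q_2,q_3)$. The three block rows give in turn $\norm{\M q_1}\le1/(ED^3)$, $|q_2|\le2/(ED^2)$ and $\norm{\M q_3}\le1/2+\sqrt m/D$. Hence $\norm q\le1$, so $\sigma_{\min}(\M_{j+1})\ge1$.

\emph{The samples.} Suppose that fewer than $L$ rows are selected, all from the top block. The top block has mass $(ED^3)^p\Phi$ for some $\Phi\ge1$. Every other row has distance $O(m/D)\cdot ED^3\Phi^{1/p}$. Once $L$ top rows are selected, the middle row has distance $ED^2$, while each bottom row has distance at most $2ED$. Once the middle row is also selected, the residual is exactly $2\M$. So, except with probability $O(Lm(m/D)^p)$, the sample can be coupled to equal $(S_1,\text{middle row},S_2)$, where $S_1,S_2$ are independent samples from $\M$.

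\emph{The growth.} Let $\W_1,\W_2$ be the coefficient matrices of $S_1,S_2$, and let $i\in S_1$. By forward substitution, the coefficients of row $i$ in the bottom rows form the vector
\[-D^{-4}\,(y^\top\W_1\mathbf e_i)\,(z-\W_2z_{S_2}).\]
By \eqref{eq:anti} and averaging, we can fix $y,z$ so that the new growth is at least $\gr(S_1)\gr(S_2)/(4D^4)$ outside a bad event of probability at most $L^{-2}$. This event includes the failure of the coupling.

\emph{Concentration.} Let $\kappa_j=\log_2(4D^4)=O(\log L_j)$. We define random variables $X_j\le\log_2\gr(S)$ along these couplings. Let $X_0=\ell\cdot\one[\gr(S)\ge2^\ell]$. Let $X_{j+1}=X_j+X_j'-\kappa_j$, using the independent copies that belong to $S_1$ and $S_2$, but reset $X_{j+1}$ to $0$ on the bad event. This is a valid lower bound because the growth is always at least $1$.

We have $\sum_j2^{-j}(\kappa_j+3)=O(\log\ell)$. So for large $\ell$, we have $|X_j|\le2^j\ell\le L_j$, both before and after resetting. The reset therefore changes $X_{j+1}$ by at most $L_{j+1}/L_j\le3$ in $L^2$ norm. It follows that
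\[\E X_{j+1}\ge2\E X_j-\kappa_j-3,\qquad\sqrt{\operatorname{Var}X_{j+1}}\le\sqrt{2\operatorname{Var}X_j}+3.\]
Thus $\E X_j\ge2^j(\ell/2-O(\log\ell))\ge2^{j+1}$ and $\operatorname{Var}X_j=O(2^j)$. By Chebyshev's inequality, $X_j\ge2^j$ with probability $1-O(2^{-j})$. Take $c_3=1/(L_0+1)$.
\end{proof}

\subsection{Exponential Dependence on $k$}
In the Index problem, Alice holds $x\in\{0,1\}^\nu$ and sends one message to Bob, who holds $i\in[\nu]$ and must output $x_i$. Success probability $0.6$ requires $\Omega(\nu)$ bits, even with public coins~\cite{KNR99}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $L$ be the largest $L_j$ with $L_j\le\min\{k-2,C\log n\}$, for a large constant $C$. We may assume that $L$ exists and is large, since the claim is otherwise trivial. Let $\M=\M_j$, with $m$ rows, and let
\[\nu=\lfloor\min\{n/4,\,2^{pc_3L/2}\}\rfloor=\Omega(\min\{n,2^{c_0k}\})\]
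for a constant $c_0\in(0,1]$. Let $D$ be a large fixed power of $L$. By Lemma~\ref{lem:amplifier} and \eqref{eq:anti}, we can fix $z\in[D]^m$ so that $\norm{z-\W z_S}_\infty\ge2^{c_3L-1}$ with probability $1-o(1)$.

The matrix has three blocks of columns, of widths $1$, $L$ and $1$. Alice streams the rows $(0,0,x_j)$ for $j\in[\nu]$ and one more row $(0,0,1)$. She sends the state of the algorithm to Bob. Bob changes row $i$ to $(\beta,0,x_i)$ and adds $m$ \emph{gadget rows} $(\beta z_l/D^2,\,T\M_l,\,0)$, where $\M_l$ now denotes row $l$ of $\M$. Here $T=2^{O(L)}$ is an integer large enough for Lemma~\ref{lem:column} with $\gamma=1/L$. The number $\beta=2^{O(L)}$ is a multiple of $D^2$, large enough that row $i$ is selected first with probability $1-o(1)$.

If $k>L+2$, Bob adds $k-L-2$ rows, each with one large entry in a column of its own. With probability $1-o(1)$ these are selected before all other rows, so we may ignore them. Zero rows and columns complete an $n\times d$ matrix of rank $k$ whose entries are $\poly(n)$.

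Bob answers $1$ if the output contains row $i$ and $L+1$ gadget rows. If $x_i=0$, such rows lie in a space of dimension $L+1$, so adaptive sampling never selects them all. Bob then answers $1$ with probability at most $1/3$.

Suppose $x_i=1$, and let $\kappa=\beta/\sqrt{\beta^2+1}$. After projecting away from row $i$, in suitable orthonormal coordinates, the gadget rows become $(T\M_l,-\kappa z_l/D^2)$. Alice's other rows become $(0,\kappa x_j)$ and $(0,\kappa)$. Apply Lemma~\ref{lem:column} to $\M$ padded with zero rows. In the last round, with probability $1-o(1)$, the gadget rows have weight at least $(\kappa2^{c_3L-1}/D^2)^p$. The other rows have weight at most $\kappa^p\nu$, which is smaller by a factor $2^{\Omega(L)}$. So Bob answers $1$ with probability at least $2/3-o(1)$, and the state must have $\Omega(\nu)$ bits.
\end{proof}

\subsection{Dependence on $\eps$}
\begin{lemma}\label{lem:comm}
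Let $k\ge2$. Alice holds a bit string $x$ divided into blocks of sizes $\nu_1,\ldots,\nu_k$. Bob holds a tuple $I=(i_1,\ldots,i_k)$ with one position from each block. Alice sends $b\ge1$ bits. Suppose that Bob accepts with probability at least $q$ if $x_I=0$, at most $q/(16k)$ if $x_I$ has exactly one $1$, and at most $Ck^2q$ on every input, for a constant $C$. Then
\[b\ge(q\,\nu_1\cdots\nu_k)^{1/k}/\poly(k).\]
\end{lemma}
\begin{proof}
Let the bits be independent with mean $1/k$, and let $I$ be uniform. Set $\gamma=1/(16Ck^3)$. Condition on all coins and on the message, and let $P$ be the posterior distribution of $x$. Its Kullback--Leibler divergence from the prior is $\mathcal D=\ln(1/\Pr[\text{message}\mid\text{coins}])$. Since $\Pr[\mathcal D>b+y]\le e^{-y}$, we have $(\E\mathcal D^k)^{1/k}\le b+k$.

Call $(I,r)$ \emph{exposed} if $P(x_I=0)>kP(x_I=\mathbf e_r)+k\gamma$. In that case
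\[\E_P\big|P(x_{i_r}=1\mid x_{I\setminus i_r})-1/k\big|>\gamma,\]
as the event $x_{I\setminus i_r}=0$ alone contributes more than $\gamma$. Start with $J=\emptyset$. While there is an exposed $(I,r)$ with $i_r\notin J$, add $I\setminus i_r$ to $J$ and then add $i_r$. By the chain rule and the inequalities of Pinsker and Jensen, each such step increases the divergence of $x_J$ from its prior by at least $2\gamma^2$. So the process ends with $|J|\le k\mathcal D/(2\gamma^2)$.

If $I\not\subseteq J$, then some $(I,r)$ is not exposed. Bob's decision is determined by $I$, the coins and the message. Averaging over these gives
\[\frac q4\le\Pr[\text{accept},\,x_I=0]\le k\cdot\frac q{16k}+k\gamma\cdot Ck^2q+\Pr[I\subseteq J].\]
Since $I$ is independent of $J$, we conclude that
\[\frac q8\le\Pr[I\subseteq J]\le\frac{\E|J|^k}{\nu_1\cdots\nu_k}\le\frac{\big(k(b+k)/(2\gamma^2)\big)^k}{\nu_1\cdots\nu_k}.\qedhere\]
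\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $X=\min\{2^k,\eps n\}$, and let $c_0$ be the constant from part (a). If $1/\eps\le2^{c_0k/2}$, then $\min\{n,2^{c_0k}\}\ge X^{c_0/2}/\eps$ and part (a) suffices. So assume $1/\eps>2^{c_0k/2}$. In particular, $2^k\le\poly(n)$.

Let $L=\lfloor c_1\log_2X\rfloor$, where $c_1=\min\{c_0/8,c_2/4\}$. Then $4^L\le\min\{X,\eps^{-1/2}\}$. Let $\PP$ be the path matrix of Lemma~\ref{lem:examples}(b) with $m=k$. Its gain $\psi=\E w_h^{-p}$ satisfies $\max\{1,2^{c_2L-1}\}\le\psi\le4^L$. For a large constant $C_2$, set
\[\nu=\frac{\psi}{C_2k^3\eps},\qquad\nu_r=\lfloor\nu w_r^p\rfloor.\]
Then $k\nu+1\le n$. We may assume $\eps^{-1/2}\ge C_2k^3$, since otherwise $k$ and $1/\eps$ are both bounded and the claim is trivial. So $\nu\ge4^L$ and $\nu_r\ge\nu w_r^p/2$.

For each position $j$ in block $r$, Alice streams a row with $x_j/w_r$ in column $k$ and zeros elsewhere. She adds one row with an integer $Z$ in column $k$, where $Z^p=\Theta(k^2\nu)$. Bob writes $T\PP_r$ into the first $k-1$ columns of row $i_r$, for each $r$, and subtracts $1$ from column $k$ of row $i_1$. Here $T=\poly(n)$ is an integer large enough for Lemma~\ref{lem:column} with $\gamma=\eps$. The matrix has rank $k$. Bob accepts if the output is $\{i_1,\ldots,i_k\}$.

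Let $u=\sum_rx_{i_r}-1$. Apply Lemma~\ref{lem:column} to $\PP$ padded with zero rows. In the last round the hole has weight $|u|^pw_h^{-p}\le k^2\nu$, the added row has weight $Z^p$, and all other rows have total weight at most $k\nu$. So Bob accepts with probability
\[\Theta\left(\frac{|u|^p\psi}{k^2\nu}\right)\pm2\eps=\Theta(|u|^pC_2k\eps)\pm2\eps,\]
where the implied constants do not depend on $C_2$. For large $C_2$, Lemma~\ref{lem:comm} applies with $q=\Theta(\psi/(k^2\nu))$. Since $\prod_rw_r^p\ge2^{-L(L+1)}$ and $L\le c_1k$, the number of bits is at least
\[\frac{\nu^{1-1/k}\,2^{-c_1L}}{\poly(k)}\ge\frac{2^{(c_2/2-c_1)L}}{\eps^{1-1/k}\poly(k)}\ge\frac{X^{c_1c_2/4}}{\eps^{1-1/k}\poly(k)}.\qedhere\]
\end{proof}

\end{document}
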